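\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\kk}{\langle k'(k)\rangle}
\begin{document}

\title{Exact assortativity of line graphs of growing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degree-degree correlations in the line graphs of networks grown by linear attachment, with $M$ links per new node. The correlations of the initial network are taken into account exactly. The Pearson coefficient of the line graph converges almost surely. The limit is 1 if the degree exponent is at most 5, as in the Barab\'asi-Albert networks. Otherwise it is an explicit rational function of the parameters, with the sharp lower bound $8/13$. The convergence to 1 follows from a deterministic theorem, valid for any attachment rule. We also find the mean degree of a neighbour of a node of degree $k$. For the exponential networks it has a closed form, with asymptotic slope $(3M+1)/(4M+2)$ instead of the value $1/2$ predicted earlier. For the Barab\'asi-Albert networks it grows as the logarithm of the size, with an explicit amplitude.
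\end{abstract}

\section{Introduction}

An airline can be described by its airports, joined by routes. It can also be described by its routes, two of them being joined when a passenger can change from one to the other. The second network is the line graph $L(G)$ of the first network $G$. A route from a busy airport has many neighbours, and so do the other routes from that airport. One therefore expects line graphs to be assortative. This is measured by the mean degree $\kk$ of a neighbour of a node of degree $k$, or by the Pearson coefficient $r$ of the degrees at the two ends of a link \cite{new}.

Ramezanpour, Karimipour and Mashaghi \cite{rkm} found the joint degree distribution in the line graph of an uncorrelated network. Ma\'nka-Kraso\'n and Ku{\l}akowski \cite{mk} studied $\kk$ for the line graphs of the Erd\H{o}s-R\'enyi, exponential and Barab\'asi-Albert networks, and found all of them assortative. This was later used to model social networks \cite{soc}. The theory in \cite{mk} treats the initial network as uncorrelated. It matched the simulations reported there for the Erd\H{o}s-R\'enyi networks, but it deviated from them for both kinds of growing networks. Wang {\it et al.} \cite{wang} gave a formula for $r$ of a line graph in terms of the initial graph, and also found disassortative line graphs. Recently Cirigliano, Baxter and Tim\'ar \cite{cbt} calculated $r$ for a related construction, the triadic closure. They found a transition to $r=1$ at the degree exponent 5. Their initial network is again uncorrelated.

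Growing networks are correlated, and the correlations between their adjacent nodes are well studied \cite{kr,bp,dor,krot}. For the line graph this is not enough, because two adjacent nodes of $L(G)$ involve three nodes of $G$. To our knowledge, neither $\kk$ nor $r$ has been determined for the line graphs of these networks.

Here we remove the assumption of no correlations, and we prove the resulting formulas. We obtain {\it i)} the limit of $\kk$ for every linear attachment rule with degree exponent above 3, in closed form for the exponential networks, {\it ii)} its leading term for the Barab\'asi-Albert networks, {\it iii)} the limit of $r$ for every linear attachment rule, with its sharp lower bound. We use rate equations in the manner of \cite{kr,bp}, and we justify them by stochastic approximation, a standard method for reinforced processes \cite{pem}. The main point is that the quantities needed for the line graph obey closed, triangular systems of such equations.

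Section 2 contains the calculations for the initial networks. The curves $\kk$ are derived in Section 3 and the Pearson coefficient in Section 4. Section 5 gives the conclusions.

\section{Analytical calculations for the initial networks}

Fix an integer $M\ge1$ and $\delta\in(-M,\infty]$, and put $m=M-1$. The growth starts from a complete graph on $M+1$ nodes. When there are $N$ nodes, a new node is linked to a set $T$ of $M$ distinct old nodes, called targets. The targets are drawn one after another without replacement, with probabilities proportional to $d_v+\delta$, where $d_v$ is the degree of $v$. The case $\delta=0$ is the Barab\'asi-Albert network. The case $\delta=\infty$ means uniform drawing and is the exponential network.

We write
\[
h_v=d_v-1,\qquad S_v=\sum_{u\sim v}h_u,\qquad D_p=\sum_v d_v^p,\qquad \Delta=\max_v d_v ,
\]
\[
\beta=\frac{M}{2M+\delta}\in[0,1),\qquad \gamma=M-(2M-1)\beta,\qquad w_h=\beta h+\gamma .
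\]
The weight $w(v)=w_{h_v}$ is proportional to $d_v+\delta$, and $\sum_v w(v)=MN+O(1)$. The change of a quantity $F$ in one step is $\partial F$, and $\E_N$ is the expectation given the history up to size $N$. All limits and estimates for the growing networks hold almost surely as $N\to\infty$. The number $\epsilon>0$ is arbitrarily small.

\medskip\noindent{\bf Lemma 1.} {\it Suppose that $\sum_N \E_N(\partial F)^2/N^2<\infty$ and
\[
\E_N\,\partial F=\lambda F/N+(c+o(1))\,\ell_N ,
\]
where $\lambda<1$ and $c$ are constants, and $\ell_N=1$ or $\ell_N=\ln N$. Then $F/(N\ell_N)\to c/(1-\lambda)$. If the hypothesis holds with $\ge$ in place of $=$, the lower limit is at least $c/(1-\lambda)$.}

\medskip\noindent{\it Proof.} With $y_N=F/N$ and $\xi_N=\partial F-\E_N\partial F$ we have
\[
y_{N+1}-y_N=\frac{(c+o(1))\ell_N-(1-\lambda)y_N+\xi_N}{N+1}.
\]
The martingale $\sum\xi_N/(N+1)$ converges, because its conditional variances are summable. Adding its tail to $y_N$ changes $y_N$ by $o(1)$ and removes $\xi_N$ from the recursion. Iteration then gives
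\[
y_N=o(1)+\sum_{n<N}(n/N)^{1-\lambda}(c+o(1))\frac{\ell_n}{n}=\Big(\frac{c}{1-\lambda}+o(1)\Big)\ell_N .
\]
The same steps apply to the inequality. $\Box$

\medskip
The degree distribution is known \cite{kr}. We derive it for the present drawing rule, since we also need control of the hubs. Define $t_m=1$, $t_{h+1}=t_hw_h/(1+w_h)$ and $p_h=t_h-t_{h+1}$, so that $t_{h+1}=w_hp_h$. For $\beta>0$, $t_h$ is of order $h^{-1/\beta}$. The degree exponent is then $\tau=1+1/\beta=3+\delta/M$.

\medskip\noindent{\bf Lemma 2.} {\it The fraction of nodes with $h_v=h$ tends to $p_h$, and
\begin{equation}\label{ui}
\lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\sum_{d_v>K}d_v=0 .
\end{equation}
If $p\ge2$ is an integer with $p\beta\le1$, then $D_p=O(N^{1+\epsilon})$, and hence $\Delta=O(N^{1/p+\epsilon})$.}

\medskip\noindent{\it Proof.} Let $N_h$ be the number of nodes with $h_v\ge h$. In each draw, a node $v$ not yet chosen is taken with probability at least $w(v)/\sum_uw(u)$. Hence
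\[
\E_N\partial N_{h+1}\ge w_h(N_h-N_{h+1})/N-o(1).
\]
Lemma 1 and induction give $\liminf N_h/N\ge t_h$.

The mean degree tends to $2M$, so $\sum_{h>m}N_h/N\to M$. By Fatou's lemma $t=\sum_{h>m}t_h$ is finite. It satisfies $t=\sum_hw_hp_h=\beta t+M(1-\beta)$, so $t=M$. It follows that $\sum_h|N_h/N-t_h|\to0$. This proves the first claim and Eq.~(\ref{ui}), and it shows that $\Delta=o(N)$.

Removing at most $M$ nodes therefore changes the total weight by a factor $1+O(\Delta/N)$. Uniformly in $z\ne z'$,
\begin{equation}\label{prob}
\begin{split}
\Pr(z\in T)&=\frac{w(z)}{N}\,(1+O(\Delta/N)),\\
\Pr(z,z'\in T)&=\frac{m}{M}\,\frac{w(z)w(z')}{N^2}\,(1+O(\Delta/N)).
\end{split}
\end{equation}
Thus $\E_N\partial D_p\le(p\beta+o(1))D_p/N+O(D_{p-1}/N)$. For every $\eta>0$ we have $D_{p-1}\le\eta D_p+O(N)$. So $\E_N\partial D_p\le(1+\epsilon/2)D_p/N+O(1)$ for large $N$, and $X_N=D_p/N^{1+\epsilon}$ satisfies $\E_NX_{N+1}\le X_N+O(N^{-1-\epsilon})$. By the Robbins-Siegmund theorem \cite{rs}, a nonnegative adapted sequence converges if $\sum_N(\E_NX_{N+1}-X_N)_+<\infty$. Hence $X_N$ is bounded. $\Box$

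\medskip
Now let $\beta<1/4$. We need the limits $n_j$ ($j=0,\dots,3$), $A$, $B$ and $C$ of the sums
\[
\sum_v d_vh_v^j,\qquad \sum_v h_vS_v,\qquad \sum_v h_v^2S_v,\qquad \sum_v S_v^2,
\]
each divided by $MN$. Clearly $n_0=2$. The limits of $\sum_vw(v)d_v^j/(MN)$ for $j=1,2$ are
\[
\nu_1=\beta n_1+2\gamma,\qquad \nu_2=\beta(n_2+n_1)+\gamma(n_1+2).
\]

A target $z$ increases $h_z$ by 1, $S_z$ by $m$, and $S_y$ by 1 for each $y\sim z$. The new node has $h=m$ and $S=\sum_{z\in T}d_z$. Therefore
\begin{align*}
\partial\sum d\,h^j&=Mm^j+\sum_{z\in T}d_z\big[(h_z+2)(h_z+1)^{j-1}-h_z^j\big],\\
\partial\sum hS&\simeq\sum_{z\in T}\big[2S_z+2md_z\big],\\
\partial\sum h^2S&\simeq\sum_{z\in T}\Big[(2h_z+1)S_z+\sum_{y\sim z}h_y^2+m^2d_z+md_z^2\Big],\\
\partial\sum S^2&\simeq\sum_{z\in T}\Big[2mS_z+m^2+\sum_{y\sim z}(2S_y+1)\Big]+\Big(\sum_{z\in T}d_z\Big)^2 .
\end{align*}
The sign $\simeq$ omits $O(d_z+d_{z'})$ for each pair of adjacent targets, and $O(1)$ for each common neighbour of two targets.

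To bound the errors we use $\sum_{u\sim v}d_u^ad_v^b\le D_{a+b+1}$, which follows from Young's inequality, and its consequence $\sum_y(\sum_{z\sim y}d_z)^2\le D_4$. By Eq.~(\ref{prob}), the omitted terms have mean $O(D_4/N^2)$. Each increment is $O(\Delta^3)$, and its absolute value has mean $O(D_4/N)$. By Lemma 2, $\E_N(\partial F)^2=O(N^{3/4+4\epsilon})$, and the corrections in Eq.~(\ref{prob}) contribute $o(1)$ to $\E_N\partial F$.

Lemma 1 now applies to the six sums, one after another. With $\sum_{z\sim y}w(z)=\beta S_y+\gamma d_y$, it shows that the limits exist and satisfy
\begin{equation}\label{sys}
\begin{split}
(1-2\beta)n_1&=m+4\gamma,\\
(1-3\beta)n_2&=m^2+(2\beta+3\gamma)n_1+4\gamma,\\
(1-4\beta)n_3&=m^3+(5\beta+4\gamma)n_2+(2\beta+5\gamma)n_1+4\gamma,\\
(1-2\beta)A&=2\gamma n_1+2m\nu_1,\\
(1-3\beta)B&=(\beta+2\gamma)A+\gamma(n_1+n_2)+m^2\nu_1+m\nu_2,\\
(1-2\beta)C&=2(m\beta+\gamma)A+2M\gamma n_1+m^2+\nu_1+\nu_2+m\nu_1^2 .
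\end{split}
\end{equation}
Put $x=M/\delta=\beta/(1-2\beta)$, so that $0\le x<1/2$ and $\gamma/(1-2\beta)=M+x$. The solution is
\begin{equation}\label{sol}
\begin{split}
n_1={}&5M-1+2(M+1)x,\qquad \nu_1=2M+(M+1)x,\\
(1-x)n_2={}&16M^2-M+1+(8M^2+27M+1)x+10(M+1)x^2,\\
(1-x)\nu_2={}&5M^2+M+(3M^2+8M+1)x+3(M+1)x^2,\\
(1-x)(1-2x)n_3={}&65M^3+18M^2+6M-1\\
&+(33M^3+234M^2+44M+5)x\\
&+(-2M^3+108M^2+246M+28)x^2+76(M+1)x^3,\\
A={}&14M^2-6M+(14M^2+6M-4)x+4M(M+1)x^2,\\
(1-x)^2B={}&51M^3-16M^2+M+(24M^3+98M^2-26M)x\\
&+(-17M^3+32M^2+57M-12)x^2\\
&+(-10M^3-30M^2+4M+12)x^3-12M(M+1)x^4,\\
C={}&42M^3-17M^2+1+(72M^3+8M^2-13M+3)x\\
&+(45M^3+25M^2-11M+1)x^2\\
&+(10M^3+10M^2-2M-2)x^3+(1+2x)\nu_2 .
\end{split}
\end{equation}

The increment of $\sum d\,h$ is $O(\Delta)$, with mean $O(D_2/N)$. The formulas for $n_1$ and $\nu_1$ therefore need only Lemma 2 with $p=2$, and they hold for all $\beta<1/2$. At $\beta=1/2$, the sum $F=\sum d\,h$ satisfies $\E_N\partial F=F/N+M(M+1)+o(1)$. The recursion in the proof of Lemma 1, now with $\lambda=1$, gives $F/N\sim M(M+1)\ln N$. Hence
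\begin{equation}\label{log}
\frac1{MN}\sum_vw(v)d_v\sim\frac{M+1}{2}\,\ln N\qquad(\delta=0).
\end{equation}

\section{Mean neighbour degree in the line graphs}

In this section $\delta\ge0$ and $k\ge 2M-1$ is fixed. A link $e=\{u,v\}$ becomes a node of degree $k_e=h_u+h_v$. The degrees of its neighbours in $L(G)$ add up to $H_e+U_e$, where
\[
H_e=h_u^2+h_v^2,\qquad U_e=S_u+S_v-k_e .
\]
Consider the number of links with $k_e=k$, the sums of $H_e$ and of $U_e$ over these links, and the sum of $S_v$ over the nodes with $h_v=h$. After division by $N$, we denote their limits by $q_k$, $H_k$, $U_k$ and $\sigma_h$. They vanish for $k<2M-1$ and $h<m$.

We list the effects of one step, with probabilities multiplied by $N$ and called rates.
\begin{itemize}
\item A node moves from class $h$ to $h+1$ at rate $w_h$, and then $S_v$ gains $m$. Its neighbours raise $S_v$ at rate $\beta S_v+\gamma(h+1)$. The new node enters class $m$ with mean $S$ tending to $M\nu_1$.
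\item A link moves from class $k$ to $k+1$ at rate $\omega_k=\beta k+2\gamma$, and then $U_e$ gains $m$. These moves raise $H_e$ at rate
\[
w(u)(2h_u+1)+w(v)(2h_v+1)=2\beta H_e+(\beta+2\gamma)k+2\gamma .
\]
The other neighbours of $u$ and $v$ raise $U_e$ at rate $\beta U_e+\gamma k$.
\item A new link enters class $k$ when its target $z$ has $h_z=j$, where $j=k-M$. It has $H_e=m^2+(j+1)^2$ and $U_e\simeq S_z+\sum_{z'\in T\setminus\{z\}}d_{z'}$. The mean of the last sum tends to $m\nu_1$.
\end{itemize}

The errors are bounded as follows. Each term of the four sums belongs to a node or link whose own nodes have bounded degree. Define its size as 1 plus the sum of $S$ over these nodes. Each size is $O(\Delta)$, and the sizes add up to $O(D_2)$. One step creates or moves $O(1)$ terms, and it changes $O(\Delta)$ other terms by $O(1)$. Thus $|\partial F|=O(\Delta)$, and the list gives $\E_N|\partial F|=O(D_2/N)$.

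The list fails to be exact for a term only if one of its own nodes is a target and a neighbour of that node is another target. For a term of size $s$ this has probability $O(s/N^2)$ and causes an error $O(s)$. The total mean error, including the corrections in Eq.~(\ref{prob}), is $O(\Delta D_2/N^2)$. By Lemma 2 this is $o(1)$, and $\E_N(\partial F)^2=O(N^{1/2+2\epsilon})$.

For $\delta>0$, Lemma 1 and induction on $h$ and $k$ now show that the limits exist and satisfy
\begin{equation}\label{rec}
\begin{split}
(1+w_h-\beta)\sigma_h&=w_{h-1}(\sigma_{h-1}+mp_{h-1})+\gamma(h+1)p_h+M\nu_1\mathbf 1_{h=m},\\
(1+\omega_k)q_k&=\omega_{k-1}q_{k-1}+w_jp_j,\\
(1+\omega_k)H_k&=(\omega_{k-1}+2\beta)H_{k-1}+\big[(\beta+2\gamma)(k-1)+2\gamma\big]q_{k-1}\\
&\quad+w_jp_j\big[m^2+(j+1)^2\big],\\
(1+\omega_k-\beta)U_k&=\omega_{k-1}(U_{k-1}+mq_{k-1})+\gamma kq_k+w_j(\sigma_j+m\nu_1p_j),
\end{split}
\end{equation}
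with $j=k-M$ and $p_{m-1}=0$. Consequently
\begin{equation}\label{curve}
\kk\to\frac{H_k+U_k}{k\,q_k}\qquad(\delta>0).
\end{equation}

For the exponential networks, $\beta=0$, $\gamma=M$ and $\nu_1=2M$. We use generating functions with the powers $z^{h-m}$ and $z^{k-2M+1}$. Put
\[
a=\frac1{1+2M-2Mz},\qquad b=\frac1{1+M-Mz},\qquad \vartheta=z\frac{d}{dz}.
\]
The generating function of $p_h$ is $b$, and Eqs.~(\ref{rec}) become $q=Mab$ and
\begin{align*}
\sigma&=b\,\big[Mmzb+M(M+\vartheta)b+2M^2\big],\\
H&=a\,\big[2Mz(2M+\vartheta)q+M\big(m^2+(M+\vartheta)^2\big)b\big],\\
U&=a\,\big[2Mmzq+M(2M-1+\vartheta)q+M\sigma+2M^2mb\big].
\end{align*}
Since $\vartheta a=2Mza^2$ and $\vartheta b=Mzb^2$,
\begin{align*}
H+U=Mab\,\big[&6M^2-4M+1+M(2M-1)a+M^2b+2M(3M-1)za\\
&+3M^2zb+M^2z(2z+1)(2a^2+ab+b^2)\big].
\end{align*}
The partial fractions follow from $ab=2a-b$:
\begin{gather*}
a^2b=2a^2-2a+b,\qquad ab^2=4a-2b-b^2,\\
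ab(2a^2+ab+b^2)=4a^3+4a-2b-b^2-b^3 .
\end{gather*}
Let $\alpha$ be the coefficient of $z^{k-2M+1}$ in $a$. The same coefficient in $b$ is $2\theta\alpha$, with $\theta$ given below. Expanding the powers of $a$ and $b$ by the binomial series, we get $q_k=2M\alpha(1-\theta)$ and $H_k+U_k=M\alpha(\Phi-\theta\Psi)$, where
\begin{align*}
\Phi&=\frac{(3M+1)k^2+(4M^2+M-1)k+28M^3+54M^2+22M+4}{2M+1},\\
\Psi&=\frac{(3M+2)k^2+(2M^2+13M+6)k+8M^3+20M^2+30M+14}{M+1}.
\end{align*}
Thus, for the exponential networks,
\begin{equation}\label{exp}
\kk\to\frac{\Phi-\theta\Psi}{2k(1-\theta)},\qquad \theta=\Big(\frac{2M+1}{2M+2}\Big)^{k-2M+2}.
\end{equation}
For large $k$ this limit equals
\[
\frac{(3M+1)k+4M^2+M-1}{4M+2}+O(1/k).
\]
Eq.~(3) of \cite{mk} gives the slope $1/2$ for every $M$. The exact slope increases from $2/3$ at $M=1$ towards $3/4$. For the mean degrees 10 and 50 considered there, it is $8/11$ and $38/51$.

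For the Barab\'asi-Albert networks, $\beta=\gamma=1/2$. The limits $q_k$ and $H_k$ exist as before. By Eq.~(\ref{log}), the other two sums must be divided by $N\ln N$, and we keep the symbols $\sigma_h$ and $U_k$ for the resulting limits. Lemma 1 with $\ell_N=\ln N$ gives
\begin{align*}
(h+2)\sigma_h&=h\sigma_{h-1}+M(M+1)\mathbf 1_{h=m},\\
(k+4)q_k&=(k+1)q_{k-1}+(j+1)p_j,\\
(k+3)U_k&=(k+1)U_{k-1}+(j+1)\big[\sigma_j+\tfrac12(M^2-1)p_j\big].
\end{align*}
Here
\[
p_h=\frac{2M(M+1)}{(h+1)(h+2)(h+3)},\qquad \sigma_h=\frac{M^2(M+1)}{(h+1)(h+2)} .
\]
The logarithmic growth of this sum in the initial network agrees with \cite{bp}. The last two recursions telescope after multiplication by $(k+2)(k+3)$ and by $k+2$, respectively. With
\[
\Lambda_k=\sum_{i=M+1}^{k-M+2}\frac{(i+M)(i+M+1)}{i(i+1)},\qquad
\Theta_k=\sum_{i=M+1}^{k-M+2}\frac{i+M}{i(i+1)},
\]
they give
\begin{align*}
(k+2)(k+3)(k+4)q_k&=2M(M+1)\Lambda_k,\\
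(k+2)(k+3)U_k&=M(M+1)(M\Lambda_k-\Theta_k).
\end{align*}
Thus, for the Barab\'asi-Albert networks,
\begin{equation}\label{ba}
\frac{\kk}{\ln N}\to\frac{k+4}{2k}\Big(M-\frac{\Theta_k}{\Lambda_k}\Big).
\end{equation}
The right side tends to $M/2$ for large $k$. At the smallest degree $k=2M-1$ we have $\Theta_k/\Lambda_k=1/(2M+2)$, and the right side is larger than $M/2$. So in a sufficiently large network the curve is not increasing, although the uncorrelated theory of \cite{mk} gives an ascending straight line.

\section{Pearson coefficient of the line graphs}

An oriented link of $L(G)$ is a path $(u,v,u')$ in $G$ with $u\ne u'$. Its ends have degrees $X=h_u+h_v$ and $X'=h_{u'}+h_v$. For a uniformly chosen path,
\begin{equation}\label{rdef}
1-r=\frac{\E(X-X')^2}{2\,\mathrm{Var}X}.
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it If $-M<\delta\le2M$, that is $2<\tau\le5$, then $r\to1$. If $2M<\delta\le\infty$, then
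\begin{equation}\label{main}
r\to1-\frac{(1-2x)\,[5M-1+2(M+1)x]\,P(x)}{Q(x)},\qquad x=\frac M\delta ,
\end{equation}
with the polynomials $P$ and $Q$ of Table 1. The limit (\ref{main}) lies in $[8/13,1)$. It equals $8/13$ only for $M=1$, $\delta=\infty$.}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l}
$i$ & coefficient of $x^i$ in $P$ & coefficient of $x^i$ in $Q$\\ \hline
0 & $9M^3+12M^2-M$ & $190M^4+52M^3-34M^2$\\
1 & $18M^3+16M^2+8M-2$ & $46M^4+500M^3+118M^2-56M$\\
2 & $4M^3+7M^2+1$ & $-278M^4+32M^3+546M^2+92M-24$\\
3 & $-10M^3-6M^2$ & $-206M^4-460M^3+26M^2+264M+24$\\
4 & $-5M^3-5M^2+M+1$ & $24M^4-188M^3-240M^2+4M+48$\\
5 & $0$ & $64M^4+56M^3-48M^2-40M$\\
6 & $0$ & $16M^4+32M^3+16M^2$
\end{tabular}
\caption{The polynomials in Eq.~(\ref{main}).}
\end{table}

\medskip\noindent{\it Proof for $\delta>2M$.} Group the paths by their middle node $v$, and put $R_v=\sum_{u\sim v}h_u^2$. The sums of $1$, $X$, $X^2$ and $(X-X')^2/2$ over the paths through $v$ are
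\[
d_vh_v,\qquad d_vh_v^2+h_vS_v,\qquad d_vh_v^3+2h_v^2S_v+h_vR_v,\qquad d_vR_v-S_v^2 .
\]
By symmetry, $\sum h_vR_v=\sum h_v^2S_v$ and $\sum R_v=\sum d_vh_v^2$. After summation over $v$ and division by $MN$, the four sums therefore tend to $n_1$, $n_2+A$, $n_3+3B$ and $B+n_2-C$. Substituting Eqs.~(\ref{sol}), we find
\begin{align*}
B+n_2-C&=\frac{(1+2x)P}{(1-x)^2},\\
n_3+3B-\frac{(n_2+A)^2}{n_1}&=\frac{(1+2x)Q}{(1-x)^2(1-2x)\,n_1}.
\end{align*}
We check below that $Q>0$. By Eq.~(\ref{rdef}), $1-r$ tends to the ratio of these two expressions, which is Eq.~(\ref{main}).

For $0\le x\le1/2$ we have $P\ge(9-\frac{16}{8}-\frac{10}{16})M^3>0$. Next, $5Q-13(1-2x)n_1P=\sum_ic_ix^i$, where
\begin{align*}
c_0&=M(M-1)(365M^2-38M+13),\\
c_1&=-4M^4+2474M^3-450M^2+6M-26,\\
c_2&=690M^4+1577M^3+3393M^2-281M-3,\\
c_3&=972M^4+248M^3+936M^2+1736M-36,\\
c_4&=-387M^4-212M^3-654M^2+20M+305,\\
c_5&=-720M^4-812M^3-188M^2-148M-52,\\
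c_6&=-180M^4-360M^3-128M^2+104M+52 .
\end{align*}
For $M\ge1$ we have $c_2\ge690M^4$, $c_3>0$, $c_4\ge-1253M^4$, $c_5\ge-1920M^4$ and $c_6\ge-668M^4$. Since $x\le1/2$,
\[
\sum_{i\ge2}c_ix^i\ge\Big(690-\frac{1253}{4}-\frac{1920}{8}-\frac{668}{16}\Big)M^4x^2=95M^4x^2 .
\]
The linear part $c_0+c_1x$ is nonnegative at $x=0$. At $x=1/2$ it equals $363M^4+834M^3-174M^2-10M-13>0$. Hence $5Q\ge13(1-2x)n_1P$ on $[0,1/2]$, with equality only for $M=1$, $x=0$. This proves $Q>0$ and both bounds. $\Box$

\medskip
For the exponential networks, $x=0$ and
\begin{equation}\label{rexp}
r\to\frac{145M^3+M^2-17M-1}{190M^3+52M^2-34M}.
\end{equation}
This is $8/13$ for $M=1$ and tends to $29/38$ for large $M$. As $\tau$ decreases to 5, the limit (\ref{main}) tends to 1, so the transition is continuous.

For $\delta\le2M$ we do not need rate equations. The following statement is deterministic.

\medskip\noindent{\bf Theorem 2.} {\it Let $G_N$ be connected simple graphs on $N$ nodes. Suppose that their links can be oriented so that at most $M$ links leave each node, with $M$ fixed. If Eq.~(\ref{ui}) holds and $D_4/N\to\infty$, then the Pearson coefficient of $L(G_N)$ tends to 1.}

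\medskip\noindent{\it Proof.} For a uniformly chosen path $(u,v,u')$, let $\mu=\E d_v\ge2$. Put
\[
V=\sum_vd_v(d_v-1)(d_v-\mu)^2,\qquad W=\sum_{\rm links}a\,b^2,
\]
where $a\le b$ now denote the degrees at the two ends of a link. If $F$ is the number of paths, then $\mathrm{Var}\,d_v=V/F$ and $\E d_u^2\le2W/F$. Also $\E(X-X')^2\le2\E d_u^2$. The triangle inequality for standard deviations and Eq.~(\ref{rdef}) give
\[
1-r\le\frac{2W}{(\sqrt V-\sqrt{2W})^2}\qquad\text{whenever }V>2W .
\]
It suffices to prove $W=o(V)$. We do this in three steps.

First we show that $N=o(V)$ and $N\mu^2=O(V)$. Every link has an end of degree at least 2, so $\sum_{d_v\ge2}d_v\ge N-1$. By Eq.~(\ref{ui}) there is a $K_0$ such that $\sum_{2\le d_v\le K_0}d_v\ge N/2$ for large $N$. Hence
\begin{equation}\label{V}
V\ge\tfrac12N(\mu-K_0)_+^2 .
\end{equation}
Separating the nodes with $d_v\ge2\mu$ gives $D_4\le8V+16\mu^4N$. If $V=O(N)$ along a subsequence, then $\mu$ is bounded there by Eq.~(\ref{V}), and so $D_4=O(N)$. This contradicts the hypothesis. Thus $N=o(V)$, and Eq.~(\ref{V}) gives $N\mu^2=O(V)$.

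Next we show that $D_3=o(V)$. From $d^3\le2d(d-\mu)^2+2\mu^2d$ we get, for $K\ge2$,
\[
D_3\le K^3N+\frac{2V}{K-1}+2\mu^2\sum_{d_v>K}d_v .
\]
Divide by $V$, let $N\to\infty$, and then let $K\to\infty$. The first step and Eq.~(\ref{ui}) give the claim.

Finally, fix $K$ and $\eta\in(0,1)$, and divide the links into three groups. We bound the smaller degree $a$ by the degree of the node which the link leaves, in the spirit of Chiba and Nishizeki \cite{cn}.
\begin{itemize}
\item Links with $a\le K$ contribute at most $KD_3$ to $W$.
\item Links with $a>\eta b$ have $ab^2\le a^3/\eta^2$. They contribute at most $MD_3/\eta^2$.
\item The remaining links have $K<a\le\eta b$, so $ab^2\le2\eta\,b(b-\mu)^2+2\mu^2a$. They contribute at most $4\eta V+2M\mu^2\sum_{d_v>K}d_v$.
\end{itemize}
The first two contributions are $o(V)$. Letting $N\to\infty$, then $K\to\infty$ and $\eta\to0$, we obtain $W/V\to0$. $\Box$

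\medskip\noindent{\it Proof of Theorem 1 for $\delta\le2M$.} Orient each link from the younger node to the older one. Eq.~(\ref{ui}) holds by Lemma 2. Here $\beta\ge1/4$, so $\sum_hh^3t_h=\infty$, and Fatou's lemma gives $D_4/N\to\infty$. Theorem 2 applies. $\Box$

\section{Conclusions}

The assortativity of the line graphs of growing networks was inferred in \cite{mk} from simulations and from an uncorrelated approximation. It is now proved for every linear attachment rule, with the exact value of the Pearson coefficient. This value is never below $8/13$, and the minimum is attained by the random recursive tree. It equals 1 exactly when $\tau\le5$. The same threshold was found in \cite{cbt} for the triadic closure of uncorrelated networks. Theorem 2 shows that, for line graphs, the value 1 does not depend on the details of the attachment rule or on the correlations which the rule creates. In particular, the line graph of the Barab\'asi-Albert network has $r\to1$, although the network itself has $r\to0$ \cite{new}.

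For the exponential networks, Eq.~(\ref{exp}) replaces the approximate curve of \cite{mk}. The uncorrelated theory misses between one quarter and one third of the asymptotic slope. For the Barab\'asi-Albert networks the two measures of assortativity disagree. The Pearson coefficient is governed by the cliques formed from the hubs, and it tends to 1. The curve at fixed $k$ grows as $\ln N$, and it is higher at the smallest degree than at large fixed degrees. We have not determined the curve for $\delta<0$, or for degrees $k$ which grow with $N$.

\end{document}
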